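\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand\eee{\mathbf{e}}
\newcommand\HHH{\mathbb{H}}
\newcommand\SSS{\mathbb{S}}
\newcommand\RRR{\mathbb{R}}
\newcommand\Nil{\mathrm{Nil}^3}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title[Ruled minimal surfaces in the Heisenberg group]
{A short classification of ruled minimal surfaces in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heisenberg group, ruled surface, minimal surface}
\subjclass[2020]{53A10, 53C42}

\begin{abstract}
A short proof is given of the theorem of Shin, Kim, Koh, Lee and Yang
that a minimal surface ruled by geodesics in the Riemannian Heisenberg
group lies in a plane, a helicoid or a hyperbolic paraboloid. In a
frame adapted to the rulings, minimality is a single factored identity
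for two functions, and the theorem follows by comparing degrees. Their
result on surfaces of zero mean curvature for both the Riemannian and
the Lorentzian metric is deduced as well.
\end{abstract}

\maketitle

\section{Introduction}

We identify the Heisenberg group $\HHH_3$ with $\RRR^3$, the product
being
\[
(x,y,z)(x',y',z')=\left(x+x',\ y+y',\ z+z'+\tfrac12(xy'-yx')\right).
\]
With the left invariant metric
\[
g=dx^2+dy^2+\left(dz+\tfrac12(y\,dx-x\,dy)\right)^2
\]
it is the space $\Nil$. The lines parallel to the $z$ axis are called
fibres. A vector is \emph{vertical} if it is tangent to a fibre and
\emph{horizontal} if it is orthogonal to one. Our surfaces are smooth,
connected and immersed, and need not be complete. A surface is
\emph{ruled} if it is smoothly foliated by arcs of geodesics of $\Nil$.

In the first part of the paper we prove that a ruled minimal surface is
congruent to a part of a plane, a helicoid or a hyperbolic paraboloid
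(Theorem \ref{thm:main}). This theorem is due to Shin, Kim, Koh, Lee and
Yang \cite{SKKLY}. Bekkar and Sari \cite{BS} had treated the case in
which the ruling geodesics are Euclidean lines. For the other
homogeneous spaces with a four dimensional isometry group, see
\cite{KKSY}, \cite{Berger}, \cite{KKLSY}.

The difficulty is to exclude rulings which are neither horizontal nor
vertical. In \cite{SKKLY} (we refer to the arXiv version) all first and
second derivatives of a parametrization are written out. The numerator
of the mean curvature is then expanded in sixteen functions of the
parameter $t$ along the rulings, and the coefficients of $t^3$,
$t\cos t$, $\cos3t$ and $\sin3t$ lead to a contradiction. We avoid this
calculation. If the rulings make an angle $\varphi$ with the horizontal
planes, and $u,v$ are the components of their variation field in a frame
which turns with them, then the minimal surface equation is
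\[
vu_s-uv_s=\tan\varphi\,(u_t-v)(u^2+v^2).
\]
The left side is quadratic in $u,v$ and the right side is a cubic in
factored form. Their leading terms show that $\varphi=0$, and the
equation that remains is solved by separating the variables.

The division of the proof into these two steps, and the idea of looking
at cubic growth and third harmonics along a ruling, come from
\cite{SKKLY}. Orthogonal parametrizations and frames adapted to the
rulings are also known tools; see for instance \cite{F}, where they are
used in solvable groups. Our contribution is the identity above and the
way the classification is read from it. No result of these papers is
used in the proofs.

In the second part we turn to the Lorentzian metric
\[
g_L=dx^2+dy^2-\left(dz+\tfrac12(y\,dx-x\,dy)\right)^2
\]
and obtain the other theorem of \cite{SKKLY}: a surface of zero mean
curvature for both $g$ and $g_L$ belongs to the same list (Theorem
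\ref{thm:both}). The reduction of such a statement to ruled surfaces
goes back to Kobayashi \cite{K}. We carry it out without coordinates, by
comparing the two connections as Albujer and dos Santos do in \cite{AS}.

\section{Minimal surfaces ruled by geodesics in $\Nil$}

\subsection{The connection}
The left invariant fields
\[
\eee_1=\partial_x-\tfrac y2\,\partial_z,\qquad
\eee_2=\partial_y+\tfrac x2\,\partial_z,\qquad
\eee_3=\partial_z
\]
are orthonormal for $g=\ip{\cdot}{\cdot}$. Put $W_3=\ip W{\eee_3}$ and
define a skew-symmetric map $J$ by $J\eee_1=\eee_2$, $J\eee_2=-\eee_1$,
$J\eee_3=0$. For left invariant $V,W$ we have $[V,W]=\ip{JV}W\eee_3$.
Koszul's formula therefore gives, for a vector field $W$ along a curve
with velocity $V$,
\begin{equation}\label{eq:conn}
\nabla_VW=\dot W+\tfrac12\left(\ip{JV}W\eee_3-V_3JW-W_3JV\right).
\end{equation}
Here $\dot W$, and later $\partial_sW$ and $\partial_tW$, are obtained
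by differentiating the components of $W$ in the frame
$\eee_1,\eee_2,\eee_3$. In particular,
\begin{equation}\label{eq:acc}
\nabla_VV=\dot V-V_3JV.
\end{equation}

\subsection{Geodesics and isometries}
By \eqref{eq:acc}, the velocity $T$ of a geodesic has constant $T_3$ and
rotates about $\eee_3$ with angular speed $T_3$. Thus the fibres are
geodesics, and the horizontal geodesic leaving $(x_0,y_0,z_0)$ with
velocity $\cos\theta\,\eee_1+\sin\theta\,\eee_2$ is
\begin{equation}\label{eq:line}
\left(x_0+t\cos\theta,\ y_0+t\sin\theta,\
z_0+\tfrac t2(x_0\sin\theta-y_0\cos\theta)\right).
\end{equation}
The only isometries we need are generated by the left translations and
the rotations about the $z$ axis. They preserve $\eee_3$ and $J$, and
they can carry any horizontal unit vector to $\eee_1$ at the origin.

\subsection{A frame adapted to the rulings}\label{sec:frame}
Consider a ruled surface near a point where the ruling is not vertical.
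Take a short regular curve $X(s,0)$, $s\in I$, on the surface which
crosses the rulings orthogonally, and let $t\mapsto X(s,t)$ be the unit
speed geodesics containing the rulings. The map $X$ is defined on
$I\times\RRR$, and for small $t$ it parametrizes an open piece of the
surface. Set $T=X_t$ and $V=X_s$. Since
$\partial_t\ip VT=\ip{\nabla_VT}T=0$, we have $V\perp T$ for all $t$.

By the description of the geodesics, $T$ is the first vector of the
orthonormal frame
\begin{align*}
T&=\cos\varphi\,(\cos\theta\,\eee_1+\sin\theta\,\eee_2)
   +\sin\varphi\,\eee_3,\\
F&=-\sin\theta\,\eee_1+\cos\theta\,\eee_2,\\
B&=-\sin\varphi\,(\cos\theta\,\eee_1+\sin\theta\,\eee_2)
   +\cos\varphi\,\eee_3,
\end{align*}
where
\[
\varphi=\varphi(s)\in\left(-\tfrac\pi2,\tfrac\pi2\right),\qquad
\theta=t\sin\varphi(s)+\alpha(s).
\]
On these three vectors, differentiation in $\theta$ acts as $J$, and
\[
JT=\cos\varphi\,F,\qquad JF=-\cos\varphi\,T+\sin\varphi\,B,\qquad
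JB=-\sin\varphi\,F.
\]
Differentiation in $\varphi$ sends $T,F,B$ to $B,0,-T$. Now write
\[
V=uF+vB,\qquad N=vF-uB.
\]
Then $N$ is normal to the surface, $|N|^2=|V|^2=u^2+v^2$, and
\begin{equation}\label{eq:JV}
V_3=v\cos\varphi,\qquad JV=-u\cos\varphi\,T-\sin\varphi\,N.
\end{equation}

\subsection{The minimal surface equation}

\begin{lemma}\label{lem:eq}
On $I\times\RRR$ we have
\begin{equation}\label{eq:jacobi}
v_t=\varphi'-u,\qquad u_t=v\sin^2\varphi+\theta_s\cos\varphi.
\end{equation}
At a point where $V\ne0$, the mean curvature of $X$ vanishes if and only
if
\begin{equation}\label{eq:min}
vu_s-uv_s=\tan\varphi\,(u_t-v)(u^2+v^2).
\end{equation}
\end{lemma}

\begin{proof}
The rules for differentiating the frame give
\begin{align*}
\partial_sT&=\varphi'B+\theta_s\cos\varphi\,F,\\
\partial_tV&=u_tF+v_tB+\sin\varphi\,JV,\\
\partial_sV&=u_sF+v_sB-v\varphi'\,T+\theta_s\,JV.
\end{align*}
By \eqref{eq:conn}, the relation $\nabla_TV=\nabla_VT$ reads
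$\partial_tV-\partial_sT+u\cos\varphi\,\eee_3=0$. In view of
\eqref{eq:JV}, its $B$ and $F$ components are the equations
\eqref{eq:jacobi}.

As $\nabla_TT=0$ and $V\perp T$, the mean curvature vanishes exactly when
$\ip{\nabla_VV}N=0$. By \eqref{eq:acc} and \eqref{eq:JV},
\[
\ip{\nabla_VV}N=vu_s-uv_s-\sin\varphi\,(\theta_s-v\cos\varphi)(u^2+v^2).
\]
Finally, $\cos\varphi\,(\theta_s-v\cos\varphi)=u_t-v$ by
\eqref{eq:jacobi}.
\end{proof}

\subsection{The classification}
In the next two lemmas, $X$ is a parametrization as in
\S\ref{sec:frame} of a piece of a ruled minimal surface. So $V\neq0$ and
\eqref{eq:min} holds for small $t$.

\begin{lemma}\label{lem:horizontal}
The rulings are horizontal, that is, $\varphi\equiv0$.
\end{lemma}

\begin{proof}
Otherwise we shrink $I$ so that $a=\sin\varphi$ has no zero. By
\eqref{eq:jacobi}, $v_{tt}+a^2v=-(a't+\alpha')\cos\varphi$. Hence
\[
v=bt+c+p\cos at+q\sin at,\qquad u=\varphi'-v_t,
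\]
where $b,c,p,q$ are smooth functions of $s$ and $b=-a'\cos\varphi/a^2$.
Both sides of \eqref{eq:min} are therefore analytic in $t$, so
\eqref{eq:min} holds for all real $t$.

Fix $s$ and let $t\to\infty$. Then $v=bt+O(1)$, the functions $u,u_t$
are bounded, and $u_s,v_s$ are $O(t)$. The left side of \eqref{eq:min}
is $O(t^2)$ and the right side is $-b^3t^3\tan\varphi+O(t^2)$. Thus
$b\equiv0$, and $a$ and $\varphi$ are constant.

Now $u,v,u_s,v_s$ are trigonometric polynomials in $at$ of degree at
most one, so the left side of \eqref{eq:min} has degree at most two. Fix
$s$ and write $v=c+r\cos\sigma$ with $\sigma=at-\sigma_0$. Then
$u=ar\sin\sigma$, and the right side is
\[
-\tan\varphi\,\left(c+r\cos^2\varphi\,\cos\sigma\right)
\left(c^2+a^2r^2+2cr\cos\sigma+r^2\cos^2\varphi\,\cos^2\sigma\right).
\]
This has degree three unless $r=0$. So $r=0$ for every $s$, which gives
$u\equiv0$. Equation \eqref{eq:min} becomes $v^3\tan\varphi=0$, and
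$V=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:list}
After shrinking $I$ and applying an isometry, the image of $X$ lies in
one of the surfaces
\begin{equation}\label{eq:list}
z=0,\qquad y=0,\qquad x\sin\lambda z=y\cos\lambda z\ \ (\lambda\ne0),
\qquad z=-\frac{xy}2.
\end{equation}
\end{lemma}

\begin{proof}
Since $\varphi=0$, we have $B=\eee_3$, $\theta=\alpha(s)$, and Lemma
\ref{lem:eq} says that
\[
u=-v_t,\qquad v_{tt}=-\alpha',\qquad vv_{st}=v_sv_t.
\]
So $v$ is a polynomial in $t$, and it is not zero because $V\ne0$ for
small $t$. On a small rectangle where $v\neq0$, the last equation is
$(\log|v|)_{st}=0$. After shrinking $I$, we thus have $v=\mu(s)P(t)$ on
$I\times\RRR$, with $P$ a polynomial and $\mu$ nowhere zero. Taking
$\int\mu\,ds$ as the new parameter $s$, we may assume that $\mu=1$. Then
$u$ and $v$ depend only on $t$, and $u_t=\alpha'$ is a constant $k$.

In each of the two cases below we first translate the parameter $t$. We
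then translate $s$ and apply an isometry so that $X(0,0)$ is the origin
and $\alpha(s)=ks$.

If $u$ has a zero, we arrange that $u(0)=0$. Then $X_s(s,0)=v_0\eee_3$
with $v_0=v(0)$, so $X(s,0)=(0,0,v_0s)$. By \eqref{eq:line},
\[
X(s,t)=(t\cos ks,\ t\sin ks,\ v_0s).
\]
This lies in $z=0$ if $v_0=0$, in $y=0$ if $k=0$, and otherwise in the
third surface of \eqref{eq:list} with $\lambda=k/v_0$.

If $u$ has no zero, then $k=0$ and $u$ is a nonzero constant, and we
arrange that $v(0)=0$. Then $X_s(s,0)=u\eee_2$, so $X(s,0)=(0,us,0)$. By
\eqref{eq:line},
\[
X(s,t)=\left(t,\ us,\ -\tfrac12ust\right),
\]
which lies in $z=-xy/2$.
\end{proof}

The third surface in \eqref{eq:list} is the helicoid
$\tan(\lambda z)=y/x$.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a minimal surface in $\Nil$. If $\Sigma$, or just a
nonempty open subset of $\Sigma$, is ruled by geodesics, then an
isometry of $\Nil$ carries $\Sigma$ into the plane $z=0$, the plane
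$y=0$, a helicoid $\tan(\lambda z)=y/x$ with $\lambda\neq0$, or the
hyperbolic paraboloid $z=-xy/2$.
\end{thm}

\begin{proof}
We may assume that some ruling is not vertical. Indeed, if all of them
are vertical, complete $\eee_3$ locally to an orthonormal tangent frame
$\eee_3,T$. The vector $\nabla_TT$ is orthogonal to $T$ and, by
\eqref{eq:acc}, to $\eee_3$, so it is normal to $\Sigma$. Since $\Sigma$
is minimal and $\nabla_{\eee_3}\eee_3=0$, it vanishes. We can then use
the integral curves of $T$ as rulings.

By Lemmas \ref{lem:horizontal} and \ref{lem:list}, after an isometry one
of the real analytic equations \eqref{eq:list} holds on a nonempty open
subset of $\Sigma$. Smooth solutions of real analytic elliptic equations
are real analytic \cite{M}. Applied to local graph representations, this
shows that the minimal surface $\Sigma$ is real analytic. As $\Sigma$ is
connected, the same equation holds on all of it.
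\end{proof}

Conversely, the two parametrizations found in Lemma \ref{lem:list} have
$\varphi=0$ and $u_s=v_s=0$. They satisfy \eqref{eq:min}, so all the
surfaces \eqref{eq:list} are minimal.

\section{A characterization by the Lorentzian metric}

\subsection{The Lorentzian connection}
Let $D$ be the Levi-Civita connection of $g_L$. The frame
$\eee_1,\eee_2,\eee_3$ is orthonormal for $g_L$, with $\eee_3$ timelike.
Koszul's formula gives for $D$ the expression \eqref{eq:conn} with the
signs of $V_3JW$ and $W_3JV$ reversed. Hence
\begin{equation}\label{eq:diff}
D_VV=\nabla_VV+2V_3JV.
\end{equation}

\subsection{Zero mean curvature for both metrics}

\begin{thm}\label{thm:both}
Let $\Sigma$ be a minimal surface in $\Nil$. Suppose that, on a nonempty
open subset of $\Sigma$, the metric induced by $g_L$ is nondegenerate
and the mean curvature with respect to $g_L$ is zero. Then an isometry
of $\Nil$ carries $\Sigma$ into one of the surfaces in Theorem
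\ref{thm:main}.
\end{thm}

\begin{proof}
Since $[\eee_1,\eee_2]=\eee_3$, the tangent planes cannot be horizontal
throughout an open set. On a smaller open set we can therefore choose a
$g$-orthonormal tangent frame
\[
T,\qquad U=\beta JT+\gamma\,\eee_3,
\]
with $T$ horizontal and $\gamma\ne0$. This frame is also orthogonal for
$g_L$, with $g_L(T,T)=1$ and $\delta:=g_L(U,U)=1-2\gamma^2\neq0$.

The two mean curvatures vanish, so $\nabla_TT+\nabla_UU$ and
$\delta D_TT+D_UU$ are tangent to $\Sigma$. By \eqref{eq:diff}, we have
$D_TT=\nabla_TT$ and $D_UU=\nabla_UU-2\beta\gamma\,T$. Subtracting and
using $\delta\neq1$, we find that $\nabla_TT$ is tangent to $\Sigma$. It
is orthogonal to $T$, so it is a multiple of $U$. It is also horizontal
by \eqref{eq:acc}, while $U$ is not. Hence $\nabla_TT=0$. The integral
curves of $T$ thus rule an open subset of $\Sigma$, and Theorem
\ref{thm:main} applies.
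\end{proof}

\end{document}
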